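\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{maintheorem}{Theorem \ref{thm: main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ADS}{ADS}
\newcommand{\Y}{\mathcal{Y}}

\title{Closure Points and the Galvin Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Benhamou and Weltsch that a normal, fine ultrafilter on $P_\kappa(\lambda)$ fails the Galvin property whenever $2^{<\lambda}=\lambda$ and $\cf(\lambda)\neq\kappa$. The witnesses are explicit clubs, no ultrapower is used, and one argument covers both $\cf(\lambda)>\kappa$ and $\cf(\lambda)<\kappa$. We then recover their sharper results for each cofinality, some under weaker hypotheses.
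\end{abstract}

\maketitle

\section*{Introduction}
A theorem of Galvin \cite{BHM} says that if $\kappa^{<\kappa}=\kappa$, then among any $\kappa^+$ members of a normal filter on $\kappa$ one can find $\kappa$ whose intersection is still in the filter. This suggests the following notation.

\begin{definition*}[The Galvin Property]
For a filter $F$ and cardinals $\mu\leq\nu$, we write $\Gal(F,\mu,\nu)$ if every sequence $\langle A_i : i<\nu\rangle$ of members of $F$ admits a set $I\in[\nu]^\mu$ with $\bigcap_{i\in I}A_i\in F$.
\end{definition*}

Benhamou and Goldberg \cite{BG} asked whether Galvin's theorem has an analogue for supercompactness measures on $P_\kappa(\kappa^+)$. The negative answer is the main theorem of Benhamou and Weltsch \cite{BW}:

\begin{maintheorem}
If $2^{<\lambda}=\lambda$ and $\cf(\lambda)\neq\kappa$, then $\Gal(U,\kappa,2^\lambda)$ fails for every normal, fine ultrafilter $U$ on $P_\kappa(\lambda)$.
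\end{maintheorem}

Their proof, which is the only earlier one we know, works in the ultrapower $j_U\colon V\to M_U$. For $\cf(\lambda)>\kappa$, they quote from \cite{Goldberg} that $\{j_U(Y)\cap\sup j_U[\lambda] : Y\subseteq\lambda\}$ belongs to $M_U$. They represent this set by a function and use a pigeonhole lemma to bound the size of its values. For $\cf(\lambda)<\kappa$, they pass to a measure on $P_\kappa(\lambda^+)$ through Goldberg's theorem on isonormal ultrafilters.

Our proof needs none of these steps. We code the initial segments of a set $Y\subseteq\lambda$ by ordinals, and take the club of those $x\in P_\kappa(\lambda)$ which are closed under the coding. A single $x$ then has too few elements to hold the codes of $\kappa$ different sets. The argument shows that the failure of the Galvin property is already present in the club filter (Corollary~\ref{cor: club}).

The ingredients are not new. Coding initial segments is the classical way to build almost disjoint families. The closest use of it that we know is by Benhamou, Moore and Serafin \cite[\S3.2]{BMS}, who obtain from it a large family of functions $\kappa^+\to\kappa$ with no pointwise bounded subfamily of size $\kappa$. The strategy of refuting the Galvin property by trapping initial segments in small sets comes from \cite{BGS,BG} and is also that of \cite{BW}. There, the proof of Theorem 2.8 enumerates bounded sets in order to cover the family above inside $M_U$, and Theorem 2.18 contains a counting argument, due to Goldberg, similar to our last step. What we add is that $x$ itself can serve as the small set, so that one diagonal intersection suffices.

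The paper has two sections:
\begin{enumerate}
\item Section \S1 fixes the definitions.
\item Section \S2 begins with the complete proof of Theorem~\ref{thm: main}. Its subsections, on which that proof does not depend, treat the refinements from \cite{BW} according to the cofinality of $\lambda$, and answer half of \cite[Question 2.19]{BW}.
\end{enumerate}

\section{Preliminaries}
Throughout, $\kappa\leq\lambda$ are uncountable cardinals, $P_\kappa(\lambda)$ is the set of subsets of $\lambda$ of size less than $\kappa$, and filters are proper.

\begin{definition}
An ultrafilter $U$ on $P_\kappa(\lambda)$ is \emph{fine} if it contains $\{x : \alpha\in x\}$ for each $\alpha<\lambda$. It is \emph{normal} if for every sequence $\langle X_\alpha : \alpha<\lambda\rangle$ of members of $U$,
\[
\triangle_{\alpha<\lambda}X_\alpha=\{x : x\in X_\alpha\text{ for all }\alpha\in x\}\in U.
\]
As in \cite{BW,Kanamori}, normal, fine ultrafilters on $P_\kappa(\lambda)$ are understood to be $\kappa$-complete, that is, closed under intersections of fewer than $\kappa$ sets.
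\end{definition}

\begin{fact}\label{fact: basic}
If $U$ is a fine, $\kappa$-complete ultrafilter on $P_\kappa(\lambda)$, then $\{x : a\subseteq x\}\in U$ for every $a\in P_\kappa(\lambda)$, and $\kappa$ is strongly inaccessible.
\end{fact}

The first assertion is immediate. The second is the textbook fact that such a $\kappa$ is measurable; see \cite{Kanamori}.

\section{The Galvin Property}
If $2^{<\lambda}=\lambda$, then $\lambda$ has exactly $\lambda$ bounded subsets. Whenever we assume this equality, $c$ denotes a fixed injection from the set of bounded subsets of $\lambda$ into $\lambda$.

\begin{theorem}[Benhamou--Weltsch]\label{thm: main}
If $2^{<\lambda}=\lambda$ and $\cf(\lambda)\neq\kappa$, then $\Gal(U,\kappa,2^\lambda)$ fails for every normal, fine ultrafilter $U$ on $P_\kappa(\lambda)$.
\end{theorem}

\begin{proof}
For each of the $2^\lambda$ sets $Y\subseteq\lambda$, let
\[
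C_Y=\{x\in P_\kappa(\lambda) : c(Y\cap\alpha)\in x\text{ for all }\alpha\in x\}.
\]
This is the diagonal intersection of the sets $\{x : c(Y\cap\alpha)\in x\}$, so $C_Y\in U$. Suppose that $\bigcap_{Y\in\Y}C_Y\in U$ for some $\Y\subseteq P(\lambda)$ of size $\kappa$.

Choose $a\in P_\kappa(\lambda)$ such that any two distinct members of $\Y$ differ below some $\alpha\in a$. If $\cf(\lambda)>\kappa$, a single large enough ordinal will do, since there are only $\kappa$ pairs. If $\cf(\lambda)<\kappa$, take a cofinal subset of $\lambda$ of size $\cf(\lambda)$.

By Fact~\ref{fact: basic}, some $x\in\bigcap_{Y\in\Y}C_Y$ includes $a$. Then
\[
Y\longmapsto\langle c(Y\cap\alpha) : \alpha\in a\rangle
\]
is an injection of $\Y$ into the set of functions from $a$ to $x$. But $|x|^{|a|}<\kappa$, because $\kappa$ is inaccessible. This is a contradiction.
\end{proof}

The same proof applies without large cardinals.

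\begin{corollary}\label{cor: club}
Let $\kappa$ be regular and $2^{<\lambda}=\lambda$. Assume that $\cf(\lambda)>\kappa$, or that $\cf(\lambda)<\kappa$ and $\kappa$ is inaccessible. Then $\Gal(F,\kappa,2^\lambda)$ fails for every filter $F$ extending the club filter on $P_\kappa(\lambda)$.
\end{corollary}

\begin{proof}
The sets $C_Y$ and $\{x : a\subseteq x\}$ are clubs, and we showed that the latter is disjoint from $\bigcap_{Y\in\Y}C_Y$. When $\cf(\lambda)>\kappa$ we have $|a|=1$, so the inequality $|x|^{|a|}<\kappa$ does not require inaccessibility.
\end{proof}

\subsection{The case $\cf(\lambda)>\kappa$}
In this case normality can be traded for $\sigma$-completeness. The next result is \cite[Theorem 2.8]{BW} without its hypothesis that $\kappa$ is a strong limit. As in that proof, we use the least function which is unbounded modulo $U$.

\begin{theorem}\label{thm: fine}
If $2^{<\lambda}=\lambda$ and $\cf(\lambda)>\kappa$, then $\Gal(U,\kappa,2^\lambda)$ fails for every fine, $\sigma$-complete ultrafilter $U$ on $P_\kappa(\lambda)$.
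\end{theorem}

\begin{proof}
Call $g\colon P_\kappa(\lambda)\to\lambda$ \emph{unbounded} if $\{x : g(x)>\gamma\}\in U$ for all $\gamma<\lambda$. By fineness, $x\mapsto\sup(x)$ is unbounded. By $\sigma$-completeness, we may fix an unbounded $g$ which is least modulo $U$. For $Y\subseteq\lambda$, put
\[
h_Y(x)=\sup\{\alpha<g(x) : c(Y\cap\alpha)\in x\}.
\]
For each $\alpha<\lambda$, almost every $x$ satisfies both $\alpha<g(x)$ and $c(Y\cap\alpha)\in x$. So $h_Y$ is unbounded. Since $h_Y\leq g$, minimality gives
\[
B_Y=\{x : h_Y(x)=g(x)\}\in U.
\]

Suppose that $\bigcap_{Y\in\Y}B_Y\in U$, where $|\Y|=\kappa$. Choose $\gamma<\lambda$ such that the sets $Y\cap\gamma$ for $Y\in\Y$ are distinct, and choose $x$ in the intersection with $g(x)>\gamma$. For every $Y\in\Y$ we have $h_Y(x)>\gamma$, so there is $\alpha_Y>\gamma$ with $c(Y\cap\alpha_Y)\in x$. The sets $Y\cap\alpha_Y$ are distinct, as they already differ below $\gamma$. Hence $|x|\geq\kappa$, a contradiction.
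\end{proof}

\subsection{The case $\cf(\lambda)<\kappa$}
Here \cite[Theorem 2.15]{BW} improves $2^\lambda$ to $2^{\lambda^+}$ by moving to $P_\kappa(\lambda^+)$. We make the same move with an explicit map, which removes the need for normality. We also use a theorem of Solovay \cite{Solovay}: \emph{if $\rho\geq\kappa$ is regular and $P_\kappa(\rho)$ carries a fine, $\kappa$-complete ultrafilter, then $\rho^{<\kappa}=\rho$.}

\begin{theorem}
If $2^{<\lambda}=\lambda$ and $\cf(\lambda)<\kappa$, then $\Gal(U,\kappa,2^{\lambda^+})$ fails for every fine, $\kappa$-complete ultrafilter $U$ on $P_\kappa(\lambda)$.
\end{theorem}

\begin{proof}
By K\"onig's theorem there are distinct functions $s_\xi\colon\cf(\lambda)\to\lambda$ for $\xi<\lambda^+$. Let
\[
\pi(x)=\{\xi<\lambda^+ : \operatorname{ran}(s_\xi)\subseteq x\}.
\]
By Fact~\ref{fact: basic}, $|\pi(x)|\leq|x|^{\cf(\lambda)}<\kappa$, and
\[
W=\{B\subseteq P_\kappa(\lambda^+) : \pi^{-1}[B]\in U\}
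\]
is a fine, $\kappa$-complete ultrafilter. Solovay's theorem yields
\[
2^\lambda=(2^{<\lambda})^{\cf(\lambda)}\leq(\lambda^+)^{<\kappa}=\lambda^+.
\]
So Theorem~\ref{thm: fine} applies to $W$ and provides a counterexample to $\Gal(W,\kappa,2^{\lambda^+})$. Preimages commute with intersections, so pulling this counterexample back along $\pi$ gives one for $U$.
\end{proof}

\subsection{The case $\cf(\lambda)=\kappa$}
This cofinality has to be excluded from Theorem~\ref{thm: main}, by \cite[Theorem 2.16]{BW}. Goldberg's counting argument, applied to the clubs $C_Y$, still gives \cite[Theorem 2.18]{BW}.

\begin{theorem}
If $2^{<\lambda}=\lambda$ and $\cf(\lambda)=\kappa<\lambda$, then $\Gal(U,(2^\kappa)^+,2^\lambda)$ fails for every normal, fine ultrafilter $U$ on $P_\kappa(\lambda)$.
\end{theorem}

\begin{proof}
Suppose that $\bigcap_{Y\in\Y}C_Y\in U$, and let $a$ be a cofinal subset of $\lambda$ of size $\kappa$. For each $\alpha\in a$, pick $x_\alpha$ in the intersection with $\alpha\in x_\alpha$. Then $Y\mapsto\langle c(Y\cap\alpha) : \alpha\in a\rangle$ injects $\Y$ into $\prod_{\alpha\in a}x_\alpha$, so $|\Y|\leq 2^\kappa$.
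\end{proof}

\subsection{Possible strengthenings}
Other almost disjoint families can take the place of the coded initial segments. The principle $\ADS_\lambda$ asserts that there are unbounded sets $A_\xi\subseteq\lambda$, for $\xi<\lambda^+$, such that for each $\beta<\lambda^+$ some $e\colon\beta\to\lambda$ makes the sets $A_\xi\setminus e(\xi)$, for $\xi<\beta$, pairwise disjoint. It holds for regular $\lambda$, and it follows from $\square_\lambda$ for singular $\lambda$; see \cite{CFM}.

\begin{proposition}\label{prop: ads}
Assume $\ADS_\lambda$, and let $U$ be a normal, fine ultrafilter on $P_\kappa(\lambda)$. If $\mu$ is regular, $\kappa\leq\mu<\lambda$ and $\mu\neq\cf(\lambda)$, then $\Gal(U,\mu,\lambda^+)$ fails.
\end{proposition}

\begin{proof}
For $\xi<\lambda^+$, normality and fineness give
\[
D_\xi=\{x : \min(A_\xi\setminus\alpha)\in x\text{ for all }\alpha\in x\}\in U.
\]
Let $I\in[\lambda^+]^\mu$, and take $e$ as above for some $\beta>\sup(I)$. Since $\mu$ is regular and differs from $\cf(\lambda)$, there is $\gamma<\lambda$ such that $e(\xi)\leq\gamma$ for $\mu$ many $\xi\in I$. For these $\xi$, the ordinals $\min(A_\xi\setminus\gamma)$ are distinct. Hence no $x\in\bigcap_{\xi\in I}D_\xi$ has $\gamma$ as an element, and the intersection is not in $U$.
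\end{proof}

In particular, for regular $\lambda>\kappa$ the failure of $\Gal(U,\kappa,\lambda^+)$ needs no cardinal arithmetic. For $\cf(\lambda)=\kappa$, \cite[Question 2.19]{BW} asks whether $\Gal(U,2^\kappa,2^\lambda)$ must hold, and whether it must fail. The first part has a negative answer.

\begin{corollary}
Let $U$ be a normal, fine ultrafilter on $P_\kappa(\lambda)$, where $2^{<\lambda}=\lambda$ and $\cf(\lambda)=\kappa<\lambda$. There is a forcing extension in which these hypotheses still hold and $\Gal(U,\kappa^+,2^\lambda)$ fails. Thus $\Gal(U,2^\kappa,2^\lambda)$ fails there as well.
\end{corollary}

\begin{proof}
Add a Cohen subset of $\lambda^+$, which forces $2^\lambda=\lambda^+$, and then add a $\square_\lambda$-sequence by initial segments (see \cite{CFM}). Neither step adds a $\lambda$-sequence of ground model sets. Every member of $P_\kappa(\lambda)$ is bounded in $\lambda$, so $|P_\kappa(\lambda)|=\lambda$. Hence $U$ remains a normal, fine ultrafilter, and the other hypotheses are also preserved. In the final model $2^\lambda=\lambda^+$ and $\ADS_\lambda$ holds, so Proposition~\ref{prop: ads} applies with $\mu=\kappa^+$.
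\end{proof}

We do not know whether $\Gal(U,2^\kappa,2^\lambda)$ can hold under the hypotheses of this corollary.

\begin{thebibliography}{99}

\bibitem{BHM}
J. E. Baumgartner, A. Hajnal and A. M\'at\'e, \emph{Weak saturation properties of ideals}, in: Infinite and Finite Sets, Colloq. Math. Soc. J\'anos Bolyai 10, North-Holland, 1975, 137--158.

\bibitem{BGS}
T. Benhamou, S. Garti and S. Shelah, \emph{Kurepa trees and the failure of the Galvin property}, Proc. Amer. Math. Soc. 151 (2023); arXiv:2111.11823.

\bibitem{BG}
T. Benhamou and G. Goldberg, \emph{The Galvin property under the Ultrapower Axiom}, Canad. J. Math. 77 (2025); arXiv:2306.15078.

\bibitem{BMS}
T. Benhamou, J. T. Moore and L. Serafin, \emph{Ultrafilters over successor cardinals and the Tukey order}, arXiv:2507.22307 (2025).

\bibitem{BW}
T. Benhamou and B.-Z. Weltsch, \emph{Supercompact measures and the Galvin property}, arXiv:2510.07669 (2025).

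\bibitem{CFM}
J. Cummings, M. Foreman and M. Magidor, \emph{Squares, scales and stationary reflection}, J. Math. Log. 1 (2001), 35--98.

\bibitem{Goldberg}
G. Goldberg, \emph{The Ultrapower Axiom}, De Gruyter, 2022.

\bibitem{Kanamori}
A. Kanamori, \emph{The Higher Infinite}, second edition, Springer, 2003.

\bibitem{Solovay}
R. M. Solovay, \emph{Strongly compact cardinals and the GCH}, in: Proceedings of the Tarski Symposium, Proc. Sympos. Pure Math. 25, Amer. Math. Soc., 1974, 365--372.

\end{thebibliography}
\end{document}
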